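\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[The Fyodorov--Strahov identity and the determinantal property]{The Fyodorov--Strahov identity characterizes integrable projection kernels and implies the determinantal property}
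\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theorem \ref{thm1} shows that a determinantal point process on the line with a Hermitian kernel $K$ satisfies the Fyodorov--Strahov identity if and only if the operator $(1-K)(x+i)^{-1}K$ has rank at most one. For a projection, this means that $K$ has an integrable form. The theorem of Bufetov and Lazag therefore holds without its growth and rigidity assumptions, and it has a converse. Theorem \ref{thm2} shows that the zeros of a random entire function satisfying the identity form a determinantal point process. Bufetov and Lazag conjectured that Giambelli compatible point processes on a set $E\subset\R$ are determinantal. By Theorem \ref{thm3}, this is true if $\R\setminus E$ has positive Lebesgue measure, and false otherwise.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the main results}
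A random function $\Psi:\C\setminus\R\to\C\setminus\{0\}$ satisfies the \emph{Fyodorov--Strahov identity} of order $n$ if
\begin{equation}\label{FS}
\E\left[\prod_{j=1}^n\frac{\Psi(z_j)}{\Psi(w_j)}\right]
=\det\left(\frac1{z_j-w_k}\right)_{1\le j,k\le n}^{-1}
\det\left(\frac1{z_j-w_k}\,\E\left[\frac{\Psi(z_j)}{\Psi(w_k)}\right]\right)_{j,k=1}^n
\end{equation}
whenever the $2n$ arguments are distinct and non-real. Multiplying $\Psi$ by a random constant, or by a deterministic function without zeros, does not affect \eqref{FS}.

The identity was found for characteristic polynomials of random Hermitian matrices in \cite{FS}, see also \cite{BS}. Borodin, Olshanski and Strahov \cite{BOS} traced it to the Giambelli formula, and Akemann, Strahov and W\"urfel \cite{ASW} extended it to polynomial ensembles. For the sine process see \cite{CNN}. The closest earlier work is that of Bufetov and Lazag \cite{BL}. They prove \eqref{FS} for determinantal point processes with an integrable projection kernel under two assumptions: the process is rigid, and its intensity measure $\nu$ satisfies
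\begin{equation}\label{growth}
\int_\R\frac{d\nu(x)}{1+x^2}<+\infty .
\end{equation}
We replace these sufficient conditions by a necessary and sufficient one, and then turn to the converse problem posed in \cite{BL}. Throughout, a point process is a random locally finite subset $X$ of $\R$, with law $\P$ and intensity measure $\nu(B)=\E\,\#(X\cap B)$.

\subsubsection{Hermitian kernels satisfying the identity}
Let $\mu$ be a $\sigma$-finite Borel measure on $\R$. Let $K$ be a self-adjoint operator on $L^2(\mu)$ with $0\le K\le1$, whose compression to every bounded set is of trace class, and let $\P$ be the corresponding determinantal point process. Functions are identified with multiplication operators. We put $r(x)=1/(x+i)$. In place of \eqref{growth} we only require that
\begin{equation}\label{var}
\sqrt{1-K}\,r\sqrt K\quad\text{is a Hilbert--Schmidt operator.}
\end{equation}
This says that $\sum_{x\in X}r(x)$ has finite variance, and it follows from \eqref{growth}.

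For a bounded, compactly supported $f$, write $\Sb_f=\sum_{x\in X}f(x)-\int f\,d\nu$. Let $\mathcal A$ be the algebra of bounded Borel functions on $\R$ that agree, for large $|x|$, with a function holomorphic and vanishing at $\infty$. Fix a smooth compactly supported $\theta:\R\to[0,1]$ equal to $1$ on $[-1,1]$, and set $f^{(t)}(x)=f(x)\theta(x/t)$.

\begin{prop}\label{prop:reg}
Assume \eqref{var} and let $f\in\mathcal A$. As $t\to+\infty$, the variables $\Sb_{f^{(t)}}$ converge in $L^2(\P)$ to a limit $\Sb_f$, and $\exp\Sb_{f^{(t)}}\to\exp\Sb_f$ in $L^p(\P)$ for all $p<\infty$. Under \eqref{growth}, truncation to $[-t,t]$ gives the same limit $\Sb_f$.
\end{prop}

Fix $R>0$. The analogue of the characteristic polynomial is
\begin{equation}\label{defPsi}
\Psi_X(z)=\exp\Sb_{f_z},\qquad f_z(x)=\log\frac{x-z}{x+iR},\qquad z\in\C\setminus\R,
\end{equation}
with the argument taken in $(-\pi,\pi]$. Under \eqref{growth}, both regularizations used in \cite{BL} agree with \eqref{defPsi} up to a deterministic factor.

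\begin{thm}\label{thm1}
If $K$ satisfies \eqref{var}, the following are equivalent.
\begin{enumerate}
\item[$(i)$] The function $\Psi_X$ satisfies \eqref{FS} for every $n$.
\item[$(ii)$] The function $\Psi_X$ satisfies \eqref{FS} for $n=2$.
\item[$(iii)$] The operator $(1-K)\,r\,K$ has rank at most one.
\end{enumerate}
Condition $(iii)$ by itself implies \eqref{var}.
\end{thm}

We say that $K$ has an \emph{integrable form} if there are Borel functions $A,B$ such that, $\mu\otimes\mu$-almost everywhere,
\begin{equation}\label{integrable}
(x-y)K(x,y)=A(x)\overline{B(y)}-B(x)\overline{A(y)}.
\end{equation}
In \cite{BL} the functions $A$ and $B$ are real and smooth.

\begin{prop}\label{prop:structure}
A projection $K$ satisfies $(iii)$ if and only if it has an integrable form. If $K$ is not a projection, it satisfies $(iii)$ if and only if $K=(1-p)K_0+pK_1$, where $0<p<1$ and $K_0\le K_1$ are orthogonal projections with $\rank(K_1-K_0)=1$ and $\rank\,(1-K_0)rK_1\le1$.
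\end{prop}

A process is \emph{rigid} \cite{GP} if, for each bounded Borel set $B$, the configuration outside $B$ almost surely determines $\#(X\cap B)$.

\begin{cor}\label{cor:proj}
Every determinantal point process governed by a locally trace class orthogonal projection of integrable form satisfies \eqref{FS} for all $n$. Every such process is rigid.
\end{cor}

Rigidity was known under growth conditions on the kernel \cite{Brigid}, and for kernels of de Branges spaces \cite{BSh}.

\begin{rem}
Here are two examples outside the scope of \cite{BL}. Let $\Theta$ be the Blaschke product in the upper half-plane with zeros $a_n=\sqrt n+i/n$, $n\ge1$. The projection onto $H^2\ominus\Theta H^2$ has an integrable form, with $K(x,x)=\pi^{-1}\sum_n\im a_n/|x-a_n|^2$, and \eqref{growth} fails. Next, let $K_0$ and $K_1$ project $L^2([-1,1])$ onto the polynomials of degree less than $N$ and $N+1$. Then $(1-p)K_0+pK_1$ satisfies $(iii)$, and the process is not rigid.
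\end{rem}

\subsubsection{The identity implies the determinantal property}
Our second theorem makes no structural assumption on the process.

\begin{thm}\label{thm2}
Let $\Psi$ be a random entire function, real on $\R$, all of whose zeros are real and simple. Assume that $\sup_{|z|\le s}|\Psi(z)/\Psi(i)|$ has finite moments of all orders for every $s>0$. If $\Psi$ satisfies \eqref{FS} for all $n$, then its zero set is a determinantal point process on $(\R,\nu)$.
\end{thm}

The kernel in Theorem \ref{thm2} need not be Hermitian. The idea of reading off a correlation kernel from the singularities of $\E[\Psi(z)/\Psi(w)]$ comes from \cite{BOS}, \cite{BS} and \cite{DF}, where it is applied to particular ensembles. In general the jump of this function across $\R$ is not known in advance to be a measure, and this is the difficulty we have to overcome.

\subsubsection{Giambelli compatible point processes}
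Let $\Lambda$ be the algebra of symmetric functions, with power sums $\p_k$ and Schur functions $\s_\lambda$. An \emph{$L^1$-specialization} is a homomorphism $\rho$ from $\Lambda$ to an algebra of integrable random variables. Following \cite{BOS}, the pair $(\P,\rho)$ is \emph{Giambelli compatible} if, in Frobenius notation,
\[
\E\,\rho(\s_{(p_1,\dots,p_d|q_1,\dots,q_d)})=\det\left(\E\,\rho(\s_{(p_j|q_k)})\right)_{j,k=1}^d
\]
for every Young diagram. The specialization studied in \cite{BL} is
\[
\rho^R(\p_k)=\Sb_{(x+iR)^{-k}},\qquad k\ge1.
\]

\begin{cor}\label{cor:giambelli}
If $K$ satisfies condition $(iii)$ of Theorem \ref{thm1}, then $\rho^R$ is an $L^1$-specialization and $(\P,\rho^R)$ is Giambelli compatible.
\end{cor}

Bufetov and Lazag conjectured that a point process on $E\subset\R$ is determinantal as soon as $\rho^R$ is an $L^1$-specialization and $(\P,\rho^R)$ is Giambelli compatible (Conjecture 1 in the arXiv version of \cite{BL}). For a general point process we define $\rho^R$ under the standing assumption \eqref{growth} of \cite{BL}. The sums with $k\ge2$ then converge absolutely, and $\rho^R(\p_1)$ is the limit in probability of the centred sums over $[-t,t]$. We call $\P$ \emph{admissible} if \eqref{growth} holds, this limit exists, and $\rho^R$ is an $L^1$-specialization.

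\begin{thm}\label{thm3}
Let $E$ be a Borel subset of $\R$.
\begin{enumerate}
\item[$(i)$] If $\R\setminus E$ has positive Lebesgue measure, then every admissible point process on $E$ such that $(\P,\rho^R)$ is Giambelli compatible is determinantal.
\item[$(ii)$] If $\R\setminus E$ has Lebesgue measure zero, then there is an admissible, non-determinantal point process on $E$ such that $(\P,\rho^R)$ is Giambelli compatible for every $R>0$.
\end{enumerate}
\end{thm}

In particular, the conjecture holds for discrete sets and for half-lines, and fails for $E=\R$.

\subsection{The scheme of the argument}
The proof in \cite{BL} goes through conditional measures. We write the averages in \eqref{FS} as operator determinants instead, as in the theory of Toeplitz determinants, cf.\ \cite{Eh}. Under $(iii)$, a resolvent formula of Krein's type reduces them to determinants of size $n$. Conversely, the case $n=2$ gives $\det(1-M)=1-\tr M$ for a positive contraction $M$, and this forces $\rank M\le1$.

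For Theorem \ref{thm2}, we let $w_k$ tend to the real line in \eqref{FS}. The result is that expectation commutes with the minors of the operator of Lagrange interpolation at $X$. This property is of the same kind as the conclusion of the mean projection theorem of Kassel and L\'evy \cite{KL}. Here it is the starting point, and Cramer's rule shows that the mean interpolation operator has a kernel.

Giambelli compatibility only expresses \eqref{FS} for formal power series at the point $-iR$. In Theorem \ref{thm3} we therefore have to obtain exponential moments and to cross the real line. Both steps use the uniqueness theorem of Luzin and Privalov on $\R\setminus E$.

\subsection{Organization of the paper}
Section \ref{sec:det} proves Proposition \ref{prop:reg}, and Section \ref{sec:giambelli} recalls the link between \eqref{FS} and the Giambelli formula. Theorem \ref{thm1}, Proposition \ref{prop:structure} and the two corollaries are proved in Section \ref{sec:proof1}. Sections \ref{sec:proof2} and \ref{sec:proof3} contain the proofs of Theorems \ref{thm2} and \ref{thm3}. The letter $C$ denotes deterministic constants that may change from line to line.

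\section{Determinantal point processes}\label{sec:det}
A point process is \emph{determinantal} on $(\R,\mu)$ with kernel $K$ if, for every $n$, its $n$-th factorial moment measure has density $\det(K(x_j,x_k))_{j,k=1}^n$ with respect to $\mu^{\otimes n}$. Every operator $K$ as in the Introduction defines such a process, see \cite{So}. Our reference for Fredholm determinants is \cite{Si}, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Regularized functionals were constructed in \cite{Bquasi}, see also \cite{Bdecay}. We need a version that requires only a finite variance.

For a bounded function $g$ with a limit $g(\infty)$ as $|x|\to\infty$, put
\[
\T(g)=g(\infty)+\sqrt K\,(g-g(\infty))\sqrt K,\qquad
\Gamma(g)=\sqrt{1-K}\,(g-g(\infty))\sqrt K .
\]
These operators satisfy
\begin{equation}\label{product}
\T(fg)=\T(f)\T(g)+\Gamma(\bar f)^*\Gamma(g).
\end{equation}
If $f$ is bounded and compactly supported, then $\T(f)$ is of trace class, and the standard formulas for a determinantal process read
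\begin{equation}\label{basic}
\E|\Sb_f|^2=\|\Gamma(f)\|_2^2,\qquad \E\exp\Sb_f=\det\left(e^{-\T(f)}\T(e^f)\right).
\end{equation}
When $f(\infty)=0$, we have
\begin{equation}\label{V}
V(f):=\|\Gamma(f)\|_2^2+\|\Gamma(\bar f)\|_2^2
=\iint|f(x)-f(y)|^2|K(x,y)|^2d\mu\,d\mu+2\big\|f\sqrt{K-K^2}\big\|_2^2 .
\end{equation}
Indeed, both sides equal $\|[f\oplus0,P]\|_2^2$, where $P$ is the orthogonal projection of $L^2(\mu)\oplus L^2(\mu)$ onto the vectors $(\sqrt K\,h,\sqrt{1-K}\,h)$. The last term of \eqref{V} is the integral of $|f|^2$ against a fixed measure.

Let $u=(x-i)/(x+i)=1-2ir$. This map identifies $\R\cup\{\infty\}$ with the unit circle.

\begin{lem}\label{lem:polar}
The operators $\Gamma(r)$ and $\Gamma(\bar r)$ have the same rank and the same Hilbert--Schmidt norm. There is a unitary operator $W$ such that $\T(u)=(1-4\Gamma(\bar r)^*\Gamma(\bar r))^{1/2}\,W$.
\end{lem}

\begin{proof}
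The operator $\T(r)$ is a norm limit of trace class operators. Hence $\T(u)$ is Fredholm of index zero, and the partial isometry in its polar decomposition extends to a unitary $W$. By \eqref{product},
\begin{equation}\label{defects}
\T(u)^*\T(u)=1-4\Gamma(r)^*\Gamma(r),\qquad \T(u)\T(u)^*=1-4\Gamma(\bar r)^*\Gamma(\bar r),
\end{equation}
and these two operators are conjugate by $W$.
\end{proof}

\begin{lem}\label{lem:det}
Assume \eqref{var}. Then Proposition \ref{prop:reg} holds, the formulas \eqref{basic} hold for all $f\in\mathcal A$, and
\begin{equation}\label{pincus}
\det\left(e^{-\T(f+h)}e^{\T(f)}e^{\T(h)}\right)=1,\qquad f,h\in\mathcal A.
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi$ be either $f-f^{(t)}$ or $e^{sf}-e^{sf^{(t)}}$, where $0\le s\le1$. For large $t$, the function $\varphi$ vanishes on $[-t,t]$ and at $\infty$, and $|\varphi'(x)|\le C/(1+x^2)$ uniformly in $s$ and $t$. It is thus uniformly Lipschitz on the circle:
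\[
|\varphi(x)-\varphi(y)|\le C|r(x)-r(y)|,\qquad|\varphi(x)|\le C|r(x)|.
\]
By Lemma \ref{lem:polar} we have $V(r)<\infty$. Dominated convergence in \eqref{V} gives $V(\varphi)\to0$ as $t\to\infty$, uniformly in $s$. This proves the $L^2$ convergence and the first formula in \eqref{basic}. The assertion on truncation to $[-t,t]$ follows from the general bound $\|\Gamma(\varphi)\|_2^2\le\int|\varphi|^2d\nu$.

Differentiating $e^{-s\T(f)}\T(e^{sf})$ in $s$ and using \eqref{product}, we get
\begin{equation}\label{duhamel}
e^{-\T(f)}\T(e^f)=1+\int_0^1e^{-s\T(f)}\Gamma(\bar f)^*\Gamma(e^{sf})\,ds .
\end{equation}
For compactly supported $f$ this yields
\begin{equation}\label{expbound}
|\E\exp\Sb_f|\le\exp\left(e^{2\|f\|_\infty}V(f)\right).
\end{equation}
Applying \eqref{expbound} to $p\re f^{(t)}$ shows that $\exp\Sb_{f^{(t)}}$ is bounded in every $L^p$. It therefore converges in every $L^p$. Since $\T(f^{(t)})\to\T(f)$ in norm, the integral in \eqref{duhamel} for $f^{(t)}$ converges in trace norm to the one for $f$. The second formula in \eqref{basic} follows.

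For bounded operators $\mathsf A,\mathsf B$ we have
\[
e^{-\mathsf A-\mathsf B}e^{\mathsf A}e^{\mathsf B}
=1+\int_0^1\!\!\int_0^se^{-s(\mathsf A+\mathsf B)}e^{v\mathsf A}[\mathsf A,\mathsf B]e^{(s-v)\mathsf A}e^{s\mathsf B}\,dv\,ds.
\]
By \eqref{product}, $[\T(f^{(t)}),\T(h^{(t)})]\to[\T(f),\T(h)]$ in trace norm. Hence \eqref{pincus} follows from the compactly supported case, where it is clear.
\end{proof}

Write $r_w(x)=1/(x-w)$. For $|v|<|\im w|$, the function $f_{w+v}-f_w-\log(1-vr_w)$ has compact support and takes values in $2\pi i\Z$. Up to a deterministic factor, $\Psi_X(w+v)/\Psi_X(w)$ is therefore equal to
\begin{equation}\label{local}
\exp\Sb_{\log(1-vr_w)}.
\end{equation}
By \eqref{expbound} and Vitali's theorem, applied to the truncations, \eqref{local} is a holomorphic function of $v$ with values in every $L^p(\P)$. Its Taylor series is $\exp(-\sum_{k\ge1}\Sb_{r_w^k}v^k/k)$.

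\section{The Giambelli formula}\label{sec:giambelli}
Following \cite{DLM}, we call a random matrix \emph{determinant preserving} if the expectation of each minor equals the same minor of the expected matrix. By the Laplace expansion, adding a deterministic matrix preserves this property. Put
\begin{equation}\label{defG}
G(z,w)=\frac{\Psi(z)}{(z-w)\Psi(w)}.
\end{equation}
The identities \eqref{FS} of all orders say exactly that the matrices $(G(z_j,w_k))$ are determinant preserving. The next lemma is the formal version of \cite[Proposition 2.2]{BOS}.

\begin{lem}\label{lem:formal}
Let $\rho$ be an $L^1$-specialization and let $c$ be a deterministic invertible power series in $z+iR$. Consider the formal series
\[
\Psi(z)=c(z)\exp\Big(-\sum_{k\ge1}\rho(\p_k)(z+iR)^k/k\Big).
\]
Then $(\P,\rho)$ is Giambelli compatible if and only if all the matrices $(G(z_j,w_k))$ are determinant preserving, expectations being taken coefficient by coefficient.
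\end{lem}

\begin{proof}
We may take $c=1$. The generating series of the hook Schur functions \cite[I.3]{Mac} gives
\[
G(z,w)=\frac1{z-w}-\sum_{p,q\ge0}(-1)^q\rho(\s_{(p|q)})(w+iR)^p(z+iR)^q .
\]
The first term is deterministic and may be dropped. The coefficients of the minors of the remaining matrix are $\pm\det(\rho(\s_{(p_j|q_k)}))$. Such a determinant vanishes if two of the $p_j$ or two of the $q_k$ coincide, and equals $\pm\rho(\s_\lambda)$ otherwise, by the Giambelli formula. Comparing coefficients proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}
The operators $\Gamma(r)$ and $(1-K)rK=\sqrt{1-K}\,\Gamma(r)\sqrt K$ have the same rank, because a self-adjoint operator is injective on the closure of its range. Thus $(iii)$ means $\rank\Gamma(r)\le1$, and it implies \eqref{var}. The implication from $(i)$ to $(ii)$ is trivial.

\subsection{The rank condition implies the identity}
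Assume $(iii)$. By Lemma \ref{lem:polar}, the range of $\Gamma(\bar r)^*$ lies in $\C a$ for some vector $a$, and so does the range of $\T(u)-W$. Let $g\mapsto g[W]$ be the continuous functional calculus on $\R\cup\{\infty\}$ for which $u[W]=W$.

Apply \eqref{product} to the identity $\frac{x-w}{x+i}\,r_w=r$. Both $\frac{x-w}{x+i}$ and $r$ are affine functions of $u$. It follows that the range of $\frac{x-w}{x+i}[W]\,\T(r_w)-r[W]$ lies in $\C a$. Hence there are bounded linear functionals $\beta_w$ such that
\begin{equation}\label{krein}
\T(r_w)=r_w[W]+\beta_w(\cdot)\,\gamma_w,\qquad\text{where }\gamma_w=\frac{x+i}{x-w}[W]\,a .
\end{equation}
Consider
\[
g=\prod_{j=1}^n\frac{x-z_j}{x-w_j}=1+\sum_{l=1}^nc_l\,r_{w_l},\qquad D(g)=\det\left(g[W]^{-1}\T(g)\right).
\]
By \eqref{krein},
\[
D(g)=\det\left(\delta_{lk}+c_l\,\beta_{w_k}\big(g[W]^{-1}\gamma_{w_l}\big)\right)_{l,k=1}^n .
\]
The partial fraction expansion of $g\,r_{z_j}$ gives
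\[
g[W]\gamma_{z_j}=\sum_{l=1}^n\frac{c_l}{w_l-z_j}\,\gamma_{w_l}.
\]
Multiplying the last matrix on the left by $(1/(w_l-z_j))_{j,l}$, we obtain
\[
\det\left(\frac1{w_k-z_j}\right)D(g)=\det\left(\frac1{w_k-z_j}+\beta_{w_k}(\gamma_{z_j})\right).
\]
The case $n=1$ identifies the entries on the right, so that
\begin{equation}\label{FSD}
\det\left(\frac1{z_j-w_k}\right)D(g)=\det\left(\frac1{z_j-w_k}\,D\Big(\frac{x-z_j}{x-w_k}\Big)\right).
\end{equation}

It remains to compare $D$ with the averages. By \eqref{product} and \eqref{krein}, the operator $\T(g)-g[W]$ is of trace class for every rational function $g$ bounded on $\R$. We can therefore define
\[
\delta(f)=\det\left(e^{-\T(f)}\,e^f[W]\right)
\]
on the additive group generated by the functions $f_z$. The factorization
\[
e^{-\T(f+h)}e^{f+h}[W]=\left(e^{-\T(f+h)}e^{\T(f)}e^{\T(h)}\right)\cdot
e^{-\T(h)}\left(e^{-\T(f)}e^f[W]\right)e^{\T(h)}\cdot\left(e^{-\T(h)}e^h[W]\right)
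\]
and \eqref{pincus} give $\delta(f+h)=\delta(f)\delta(h)$. By Lemma \ref{lem:det},
\[
\E\prod_{j=1}^n\frac{\Psi_X(z_j)}{\Psi_X(w_j)}=D(g)\prod_{j=1}^n\frac{\delta(f_{z_j})}{\delta(f_{w_j})}.
\]
Together with \eqref{FSD}, this proves $(i)$.

\subsection{The identity of order two implies the rank condition}
Assume $(ii)$. Near $\pm i$, normalize $\Psi_X$ as in \eqref{local}. Take $w_1=i$, $w_2=-i$, $z_j=w_j+v$, and write $\Theta_j=\Psi_X(z_j)/\Psi_X(w_j)$ and $F(z,w)=\E[\Psi_X(z)/\Psi_X(w)]$. The identity of order two becomes
\[
\frac{\E[\Theta_1\Theta_2]-\E\Theta_1\,\E\Theta_2}{v^2}
=\frac{\E[\Theta_1\Theta_2]-F(z_1,w_2)F(z_2,w_1)}{(z_1-w_2)(z_2-w_1)} .
\]
Letting $v\to0$ gives $4\,\E|\Sb_r|^2=1-F(i,-i)F(-i,i)$. Let $M=4\Gamma(r)^*\Gamma(r)$ and $f=f_i-f_{-i}$, so that $e^f=u$. By Lemma \ref{lem:det} and \eqref{defects}, we have $4\,\E|\Sb_r|^2=\tr M$ and
\[
F(-i,i)F(i,-i)=\det\left(\T(\bar u)e^{\T(f)}\right)\det\left(e^{-\T(f)}\T(u)\right)=\det(1-M).
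\]
Thus $\det(1-M)=1-\tr M$. The eigenvalues $m_1\ge m_2\ge\dots$ of $M$ lie in $[0,1]$, and
\[
\prod_j(1-m_j)\ge(1-m_1)(1-m_2)-\sum_{j\ge3}m_j=1-\tr M+m_1m_2 .
\]
Hence $m_2=0$, which is $(iii)$. Theorem \ref{thm1} is proved. \qed

\subsection{Integrable kernels, rigidity and Giambelli compatibility}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Let $K$ be a projection. Then $[r,K]=\Gamma(r)-\Gamma(\bar r)^*$ is block off-diagonal, and its rank is $2\rank\Gamma(r)$ by Lemma \ref{lem:polar}. Its kernel is $-r(x)r(y)(x-y)K(x,y)$. Under \eqref{integrable} this kernel is a sum of two products, so $\rank[r,K]\le2$ and $(iii)$ holds.

Conversely, assume $(iii)$. The self-adjoint operator $uK\bar u-K$ has rank at most two. Its trace, computed on the kernel and the range of $K$, is $\|\Gamma(u)\|_2^2-\|\Gamma(\bar u)\|_2^2=0$. Its integral kernel can therefore be written as
\[
\frac{2i(x-y)K(x,y)}{(x+i)(y-i)}=\varphi(x)\overline{\varphi(y)}-\psi(x)\overline{\psi(y)}.
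\]
We obtain \eqref{integrable} with $A-iB=(x+i)\varphi$ and $A+iB=(x+i)\psi$.

Now let $K$ satisfy $(iii)$ without being a projection. The compression of $r$ to the closure of the range of $K-K^2$ has the same rank as $(K-K^2)r(K-K^2)$, which is at most one. This compression is injective because $\im r<0$. Hence $K-K^2$ has rank one, and $K=(1-p)K_0+pK_1$ with $K_0\le K_1$ and $\rank(K_1-K_0)=1$. For any $K$ of this form, $(1-K)rK$ and $(1-K_0)rK_1$ have the same rank.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
Only rigidity remains to be proved, and we use the variance criterion of \cite{GP}. The functions $h_y(x)=iy/(x+iy)$ belong to $\mathcal A$, are bounded by $1$, and tend to $1$ locally uniformly as $y\to+\infty$. By \eqref{integrable}, $\rank[h_y,K]\le2$. Hence $\Gamma(h_y)=(1-K)h_yK$ has Hilbert--Schmidt norm at most $\sqrt2$. It tends strongly to $(1-K)K=0$, so it tends weakly to zero in the space of Hilbert--Schmidt operators.

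Let $B$ be a bounded Borel set and let $\varepsilon>0$. By Mazur's lemma, some convex combination $h$ of the $h_y$ satisfies $\|\Gamma(h)\|_2<\varepsilon$ and $|h-1|<\varepsilon$ on $B$. Truncate $h$, and then replace its values on $B$ by $1$. This gives a compactly supported $\varphi$, equal to $1$ on $B$, with $\|\Sb_\varphi\|_{L^2}\le\varepsilon(1+\sqrt{\nu(B)})$. Since
\[
\#(X\cap B)=\int\varphi\,d\nu-\sum_{x\in X\setminus B}\varphi(x)+\Sb_\varphi,
\]
the variable $\#(X\cap B)$ is an $L^2$ limit of functions of $X\setminus B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:giambelli}]
The variables $\rho^R(\p_k)$ have all moments by Proposition \ref{prop:reg}. Expand \eqref{FS} at $z_j=w_j=-iR$ by means of \eqref{local}, and apply Lemma \ref{lem:formal}.
\end{proof}

The factor $c$ in Lemma \ref{lem:formal} allows us to add arbitrary constants to the $\rho^R(\p_k)$. The corollary thus also covers the second specialization $\tilde\rho^R$ of \cite{BL}.

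\section{Proof of Theorem \ref{thm2}}\label{sec:proof2}

\subsection{A priori estimates}
Let $X$ be the zero set of $\Psi$. We normalize $|\Psi(i)|=1$ and write $M_s=\sup_{|z|\le s}|\Psi(z)|$. Fix $s\ge2$; the constants below may depend on $s$. Put $m=1+\log M_{20s}$. Write $\Psi=qh$, where $q$ is the monic polynomial with zero set $X\cap[-4s,4s]$, and let $N=\deg q$. Then
\begin{equation}\label{factor}
N\le Cm,\qquad e^{-Cm}\le|h(z)|\le e^{Cm}\quad\text{for }|z|\le3s.
\end{equation}
The first bound is Jensen's formula centred at $i$. For the second, the maximum principle gives $|h|\le e^m$ on $|z|\le5s$, while $|h(i)|\ge(5s)^{-N}$. We then apply Harnack's inequality to $m-\log|h|$ in $|z|<4s$.

By \eqref{factor}, the supremum of $|1/\Psi|$ over a compact subset of $\C\setminus\R$ has all moments. The left-hand side of \eqref{FS}, which we denote by $\Phi_n$, is thus holomorphic on $\C^n\times(\C\setminus\R)^n$.

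\begin{lem}\label{lem:tails}
For every $C$, the variable $e^{Cm}N!$ has finite moments of all orders.
\end{lem}

\begin{proof}
Let $n$ be even, and consider the torus
\[
|z_j|=s+1+\frac jn,\qquad |w_j-(-1)^ji|=\frac j{2n},\qquad j=1,\dots,n.
\]
By \eqref{FS} and the Cauchy determinant formula, $\Phi_n\prod_{j<k}(z_j-z_k)(w_j-w_k)$ is a sum of $n!$ terms, each bounded by $C^{n^2}$ on the torus. On the torus we also have
\[
\prod_{j<k}|z_j-z_k|\,|w_j-w_k|\ge\prod_{j<k}\Big(\frac{k-j}{2n}\Big)^2\ge e^{-Cn^2}.
\]
So $|\Phi_n|\le e^{Cn^2}$ on the torus, and hence on the polydisc. Take $w_j=(-1)^ji$, and let $z_j$ be alternately $z$ and $\bar z$. This gives $\E|\Psi(z)|^n\le e^{Cn^2}$ for $|z|\le s+1$. By subharmonicity, $\E M_s^n\le e^{Cn^2}$.

The same holds with $20s$ in place of $s$. Markov's inequality then yields $\P(m>t)\le Ce^{-t^2/C}$, and the lemma follows from $N\le Cm$.
\end{proof}

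\subsection{Lagrange interpolation}
Let $\mathcal D$ be the Gevrey class of smooth compactly supported functions $\varphi$ such that $\|\varphi^{(k)}\|_\infty\le C_\varphi^{k+1}k!^2$ for all $k$. It contains cutoff functions and partitions of unity, and is stable under multiplication by analytic functions. Let $\mathcal D_s$ consist of the $\varphi\in\mathcal D$ supported in $(-s,s)$. Define
\[
\ell_x(z)=\frac{\Psi(z)}{(z-x)\Psi'(x)}\quad(x\in X),\qquad
\mathcal L\varphi=\sum_{x\in X}\varphi(x)\,\ell_x .
\]
Thus $\ell_x(y)=\delta_{xy}$ for $x,y\in X$.

\begin{lem}\label{lem:interp}
If $\varphi\in\mathcal D_s$, and $f$ is holomorphic and bounded by $1$ in $|z|<3s/2$, then
\begin{equation}\label{interpbound}
\sup_{|z|=2s}|\mathcal L(\varphi f)(z)|\le e^{Cm}N!
\end{equation}
with $C$ independent of $f$. For $\varphi_k\in\mathcal D_s$ and $|z_j|=2s$, the matrix $(\mathcal L\varphi_k(z_j))$ is determinant preserving.
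\end{lem}

\begin{proof}
Let $|z|=2s$. The function $G(z,\cdot)$ of \eqref{defG} has residue $\ell_x(z)$ at $x\in X\cap(-s,s)$. Therefore
\begin{equation}\label{jump}
\mathcal L(\varphi f)(z)=\lim_{\varepsilon\downarrow0}\frac1{2\pi i}\int\varphi(t)f(t)\big(G(z,t-i\varepsilon)-G(z,t+i\varepsilon)\big)\,dt .
\end{equation}
We show that the integral is at most $e^{Cm}N!$ in modulus, uniformly for $\varepsilon<s/4$. Each of its two terms has the form
\[
\Psi(z)\int\frac{\psi(t)\,dt}{q(t\pm i\varepsilon)},\qquad
\psi(t)=\frac{\varphi(t)f(t)}{(z-t\mp i\varepsilon)\,h(t\pm i\varepsilon)}.
\]
Cauchy's estimates and \eqref{factor} give $\|\psi^{(N)}\|_\infty\le e^{Cm}N!^2$, which settles the case $N=0$.

For $N\ge1$, $1/q(w)$ is the divided difference of $y\mapsto1/(w-y)$ at the zeros of $q$. By the Hermite--Genocchi formula, it is the average of $(w-y)^{-N}$ over a probability measure on $[-4s,4s]$ that does not depend on $w$. Integrating by parts $N$ times,
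\[
\left|\int\frac{\psi(t)\,dt}{(t\pm i\varepsilon-y)^N}\right|
\le\frac{\|\psi^{(N)}\|_\infty}{(N-1)!}\int_{-s}^s|\log(t\pm i\varepsilon-y)|\,dt\le e^{Cm}N!\,.
\]
This proves the uniform bound, and \eqref{interpbound} with it.

Finally, integrate the identity $\E\det G(z_j,w_k)=\det\E G(z_j,w_k)$ in each $w_k$ against $\varphi_k$, as in \eqref{jump}. By the uniform bound and Lemma \ref{lem:tails}, we may let $\varepsilon\downarrow0$ under the expectations.
\end{proof}

Let $\mathcal H$ be the Hardy space of the disc $|z|<2s$, with orthonormal basis $e_l=(z/2s)^l$. For $\chi\in\mathcal D_s$, define operators on $\mathcal H$ by
\[
Q_X(\chi)f=\mathcal L(\chi f),\qquad Q(\chi)=\E\,Q_X(\chi).
\]
By \eqref{interpbound}, $\|Q_X(\chi)e_l\|\le(3/4)^le^{Cm}N!$, so $Q(\chi)$ is of trace class. The range of $Q_X(\chi)$ is spanned by finitely many $\ell_x$, and $Q_X(\chi)\ell_x=\chi(x)\ell_x$. Hence
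\begin{equation}\label{detQX}
\det(1+tQ_X(\chi))=\prod_{x\in X}(1+t\chi(x)).
\end{equation}
For a trace class operator $\mathsf A$, let $\adj(1+t\mathsf A)$ be the entire extension in $t$ of $\det(1+t\mathsf A)(1+t\mathsf A)^{-1}$.

\begin{lem}\label{lem:cramer}
For $\chi\in\mathcal D_s$ and $t\in\C$ we have
\begin{equation}\label{detQ}
\E\prod_{x\in X}(1+t\chi(x))=\det(1+tQ(\chi)).
\end{equation}
If moreover $0\le\chi\le1$, and $\chi=1$ on the support of $\varphi\in\mathcal D_s$, then
\begin{equation}\label{cramer}
\adj(1-Q(\chi))\,\E\mathcal L\varphi=\E\sum_{x\in X}\varphi(x)\,\ell_x\prod_{y\in X\setminus\{x\}}(1-\chi(y)).
\end{equation}
\end{lem}

\begin{proof}
The coefficient of $t^n$ in $\det(1+t\mathsf A)$ is the sum of the principal minors of $\mathsf A$ of size $n$. By Cramer's rule, the coefficient of $t^n$ in a coordinate of $\adj(1+t\mathsf A)v$ is a sum, over $l_1<\dots<l_n$, of minors with columns $v,\mathsf Ae_{l_1},\dots,\mathsf Ae_{l_n}$.

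Take $\mathsf A=Q_X(\chi)$ and $v=\mathcal L\varphi$. All the columns have the form $\mathcal L\psi$ with $\psi\in\mathcal D_s$, and their coordinates are integrals over $|z|=2s$. By Lemma \ref{lem:interp}, expectation commutes with each of these minors. By Hadamard's inequality and the bound on $\|Q_X(\chi)e_l\|$, it commutes with their sums. Thus the identities
\[
\E\det(1+tQ_X(\chi))=\det(1+tQ(\chi)),\qquad
\E\big[\adj(1+tQ_X(\chi))\mathcal L\varphi\big]=\adj(1+tQ(\chi))\,\E\mathcal L\varphi
\]
hold coefficient by coefficient in $t$.

The power series \eqref{detQX} is dominated by $(1+|t|\,\|\chi\|_\infty)^N$, which is integrable. This gives \eqref{detQ}. For the second assertion, note that
\[
\adj(1+tQ_X(\chi))\mathcal L\varphi=\sum_{x\in X}\varphi(x)\ell_x\prod_{y\ne x}(1+t\chi(y))
=\frac{\prod_{y\in X}(1+t\chi(y))}{1+t}\,\mathcal L\varphi .
\]
The norms of the coefficients of this polynomial add up to at most $2^N\|\mathcal L\varphi\|$, which is integrable. We may therefore put $t=-1$, and \eqref{cramer} follows.
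\end{proof}

\subsection{Conclusion of the proof}
The measure $\nu$ is locally finite by \eqref{factor}. Let $X_0$ be the locally finite set of points $x$ with $\P(x\in X)=1$, and let $x_0\in(-s,s)\setminus X_0$. Choose $\chi\in\mathcal D_s$ with $0\le\chi\le1$, equal to $1$ on an interval $(x_0-2\delta,x_0+2\delta)$, and with support so small that $X$ misses it with positive probability. By \eqref{detQ}, $\det(1-Q(\chi))>0$.

Let $I=(x_0-\delta,x_0+\delta)$ and $x\in X\cap I$. If $\prod_{y\ne x}(1-\chi(y))\ne0$, all other particles are at distance at least $\delta$ from $x$. In that case $\|\ell_x\|\le e^{Cm}$ by \eqref{factor}. Consequently
\[
B\longmapsto\E\sum_{x\in X\cap B}\ell_x\prod_{y\ne x}(1-\chi(y)),\qquad B\subset I,
\]
is an $\mathcal H$-valued measure of finite variation. It is absolutely continuous with respect to $\nu$, so it has a Bochner integrable density. Apply the operator $(1-Q(\chi))/\det(1-Q(\chi))$ to \eqref{cramer}. We obtain vectors $K(\cdot,x)\in\mathcal H$, Bochner integrable in $x\in I$, such that
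\begin{equation}\label{kernel}
\E\,\mathcal L\varphi(z)=\int K(z,x)\varphi(x)\,d\nu(x)
\end{equation}
for all $\varphi\in\mathcal D$ supported in $I$.

Formula \eqref{kernel} determines $K(\cdot,x)$ for $\nu$-almost every $x$. The kernels obtained for different $I$ and $s$ therefore agree. They define a kernel $K(z,x)$, entire in $z$, for which \eqref{kernel} holds whenever $\varphi\in\mathcal D$ is supported in $\R\setminus X_0$.

For such a $\varphi$ and $s$ large, $Q(\varphi)$ is the Bochner integral of the rank one operators $f\mapsto\varphi(x)f(x)K(\cdot,x)$. The coefficient of $t^n$ in \eqref{detQ} now gives
\[
\E\sum_{\substack{x_1,\dots,x_n\in X\\ \text{distinct}}}\prod_{j=1}^n\varphi(x_j)
=\int\det\big(K(x_j,x_k)\big)_{j,k=1}^n\prod_{j=1}^n\varphi(x_j)\,d\nu(x_j).
\]
By polarization and density, $X\setminus X_0$ is determinantal with kernel $K$. Each point of $X_0$ has $\nu$-mass one. Setting $K(x,y)=\delta_{xy}$ when $x$ or $y$ lies in $X_0$, we get a correlation kernel for $X$. Theorem \ref{thm2} is proved. \qed

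\begin{rem}
If $\Psi$ is a polynomial of fixed degree $d$, the moment assumption is automatic, and $K(z,x)=\sum_{j<d}z^j\varphi_j(x)$ off $X_0$. When $X_0$ is empty, the law of the zeros thus has density proportional to $\det(x_k^j)\det(\varphi_j(x_k))$ with respect to $\nu^{\otimes d}$, for some locally integrable $\varphi_j$. This is a converse to the theorem of \cite{ASW} on polynomial ensembles.
\end{rem}

\section{Proof of Theorem \ref{thm3}}\label{sec:proof3}

\subsection{The counterexample}
Let $X=\Z+U$, with $U$ uniform on $[0,1]$. Its intensity is Lebesgue measure, so $X\subset E$ almost surely if $\R\setminus E$ is a null set. The symmetric sums of $1/(x+iR)$ converge, uniformly in $U$, to $\pi\cot\pi(U+iR)$. This is an absolutely convergent power series in $e^{2\pi iU}$, and so are its derivatives. Each $\rho^R(\p_k)$ is therefore such a series, with zero constant term. Hence $\E\rho^R(\s_\lambda)=0$ for every non-empty $\lambda$, and $(\P,\rho^R)$ is Giambelli compatible.

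The second factorial moment measure of $X$ is non-zero and is carried by the lines $x-y\in\Z$. It gives no mass to horizontal or vertical lines. It is thus singular with respect to $\mu\otimes\mu$ for every $\sigma$-finite $\mu$, and $X$ is not determinantal. This proves $(ii)$. In view of Theorem \ref{thm2}, it also shows that Giambelli compatibility alone does not imply \eqref{FS} with arguments in both half-planes.

\subsection{Crossing the real line}
From now on we make the assumptions of $(i)$. Put $\xi=\re\rho^R(\p_1)$ and $\sigma=\sum_{x\in X}(x^2+R^2)^{-1}$. Since $\im\rho^R(\p_1)=-R(\sigma-\E\sigma)$, both variables have all moments. Let $\Psi$ be a real entire function with $|\Psi(i)|=1$ and logarithmic derivative
\[
L(z)=\frac{\Psi'(z)}{\Psi(z)}=-\xi+\sum_{x\in X}\Big(\frac1{z-x}+\frac x{x^2+R^2}\Big).
\]
Its zeros are simple and form the set $X$. The Taylor series of $\Psi(z)/\Psi(-iR)$ at $-iR$ has the form required in Lemma \ref{lem:formal}, with $\rho=\rho^R$. On compact subsets of $\C\setminus\R$,
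\begin{equation}\label{Lbounds}
|L(z)+\xi|\le C\sigma,\qquad\sigma\le C|\im L(z)|,\qquad\big|\log|\Psi(z)|\big|\le C(|\xi|+\sigma).
\end{equation}
Since $|\Psi(x+iy)|$ is non-decreasing in $|y|$, the upper bound on $\log|\Psi|$ holds on compact subsets of $\C$.

Let $\mathcal N$ be the algebra of meromorphic functions on $\C\setminus\R$ whose non-tangential limits from above and from below exist, are finite, and agree at almost every point of $\R\setminus E$. It contains the rational functions.

\begin{lem}\label{lem:privalov}
For every square integrable random variable $Y$, the function $z\mapsto\E[YL(z)]$ belongs to $\mathcal N$. An element of $\mathcal N$ that vanishes in one half-plane vanishes in the other.
\end{lem}

\begin{proof}
We use two classical theorems, see \cite{CMR}. The function $\E[YL(z)]$ is a regularized Cauchy transform of the complex measure $B\mapsto\E[Y\#(X\cap B)]$, which is carried by $E$. A Cauchy transform has finite non-tangential limits from both sides almost everywhere, and their difference is a constant multiple of the density of the absolutely continuous part of the measure. This proves the first claim. The second is the theorem of Luzin and Privalov: a meromorphic function in a half-plane with zero non-tangential limits on a set of positive measure vanishes identically.
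\end{proof}

\subsection{Exponential moments}
For distinct non-real $z_0,\dots,z_n$, let $\mathsf C$ be the matrix with zero diagonal and off-diagonal entries $1/(z_j-z_k)$. Let $\mathsf L=\mathsf C+\operatorname{diag}(L(z_j))$. A subscript $J\subset\{0,\dots,n\}$ denotes a principal submatrix.

\begin{lem}\label{lem:minors}
For all distinct non-real $z_0,\dots,z_n$ there is a complex matrix $\mathsf A$ such that $\det\mathsf A_J=\E\det\mathsf L_J$ for every $J$.
\end{lem}

\begin{proof}
We first work with formal series at $-iR$. By Lemma \ref{lem:formal}, the matrix of power series $G(z_j,w_k)-1/(z_j-w_k)$ is determinant preserving. Put $w_k=z_k$ and add $\mathsf C$. The resulting matrix is determinant preserving, and it is conjugate to $\mathsf L$ by $\operatorname{diag}(\Psi(z_j))$. The expansions of the functions $d_J=\E\det\mathsf L_J$ are therefore the principal minors of a single matrix over the field of fractions of the ring of power series.

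Let $P$ be a polynomial that vanishes on the vector of principal minors of every complex matrix. By the above, $P((d_J)_J)$ has zero expansion at $(-iR,\dots,-iR)$. After clearing denominators it is holomorphic, so it vanishes when all $z_j$ lie in the lower half-plane. It belongs to $\mathcal N$ as a function of each variable. Applying Lemma \ref{lem:privalov} to one variable at a time, we see that it vanishes for all distinct non-real $z_j$.

By the theorem of Lin and Sturmfels \cite[Theorem 1]{LS}, the vectors of principal minors of complex matrices of a given size form a closed algebraic set. We have shown that $(d_J)_J$ lies in this set.
\end{proof}

\begin{lem}\label{lem:expmoments}
We have $\E\,e^{t(|\xi|+\sigma)}<\infty$ for every $t>0$.
\end{lem}

\begin{proof}
Let $\kappa_2$ and $\kappa_3$ denote the joint cumulants of the values of $L$. Comparing minors of size at most three in Lemma \ref{lem:minors}, we find $\mathsf A_{jj}=\E L(z_j)$ and, for distinct indices,
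\begin{gather}
\mathsf A_{jk}\mathsf A_{kj}=-\kappa_2(z_j,z_k)-(z_j-z_k)^{-2},\label{cycle2}\\
\mathsf A_{0j}\mathsf A_{jk}\mathsf A_{k0}+\mathsf A_{0k}\mathsf A_{kj}\mathsf A_{j0}=\kappa_3(z_0,z_j,z_k).\label{cycle3}
\end{gather}
Fix $z_0$. The function $\gamma(z)=-\kappa_2(z_0,z)-(z-z_0)^{-2}$ belongs to $\mathcal N$ and has a pole. By Lemma \ref{lem:privalov}, it does not vanish identically in either half-plane. Choose two complex conjugate closed discs $D_\pm\subset\C\setminus(\R\cup\{z_0\})$, centred at $z_*$ and $\bar z_*$, on which $\gamma$ has no zeros. Let $z_1,\dots,z_n\in D_+\cup D_-$. The constants below do not depend on $n$.

Conjugating $\mathsf A$ by a diagonal matrix, we may assume $\mathsf A_{0j}=1$ and $\mathsf A_{j0}=\gamma(z_j)$ for $j\ge1$. By \eqref{cycle2} and \eqref{cycle3}, the numbers $\mathsf A_{jk}\gamma(z_k)$ and $\mathsf A_{kj}\gamma(z_j)$ have a bounded sum, and their product is at most $C|z_j-z_k|^{-2}$ in modulus. Hence $|\mathsf A_{jk}|\le C/|z_j-z_k|$. Hadamard's inequality gives, for $J\subset\{1,\dots,n\}$,
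\begin{equation}\label{hadamard}
|\det\mathsf A_J|,\ |\det\mathsf C_J|\le\prod_{j\in J}C\sqrt{b_j},\qquad
b_j=1+\sum_{1\le k\le n,\ k\ne j}|z_j-z_k|^{-2}.
\end{equation}

We next recover the moments of $L$ from the minors. It is classical that $\det\mathsf C_J$ is the sum, over the pairings of $J$, of the products of $(z_j-z_k)^{-2}$ over the pairs. Indeed, inserting a new point $z$ into the edge $(a,b)$ of a cycle multiplies the weight of the cycle by $(z-b)^{-1}-(z-a)^{-1}$. These factors sum to zero over the edges, so the cycles of length at least three cancel. Inclusion--exclusion now gives
\[
\prod_{j=1}^nL(z_j)=\sum_{J\subset\{1,\dots,n\},\ |J|\text{ even}}(-1)^{|J|/2}\det\mathsf C_J\,\det\mathsf L_{\{1,\dots,n\}\setminus J}.
\]
Taking expectations and using \eqref{hadamard}, we obtain
\[
\log\Big|\E\prod_{j=1}^nL(z_j)\Big|\le Cn+\frac12\sum_{j=1}^n\log b_j
\le Cn+\frac34\sum_{j=1}^n\log\Big(1+\sum_{k\ne j}|z_j-z_k|^{-4/3}\Big).
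\]
The left-hand side is plurisubharmonic. Let $n$ be even, and average the inequality over $D_+^{n/2}\times D_-^{n/2}$ with respect to volume. Since $|z|^{-4/3}$ is locally integrable in the plane, Jensen's inequality yields
\[
\log\E|L(z_*)|^n\le Cn+\tfrac34\,n\log n .
\]
Thus $|L(z_*)|$ has all exponential moments. By \eqref{Lbounds}, $|\xi|+\sigma\le C|L(z_*)|$.
\end{proof}

\subsection{Conclusion of the proof}
By Lemma \ref{lem:expmoments} and \eqref{Lbounds}, $\Psi$ satisfies the moment assumption of Theorem \ref{thm2}, and the averages in \eqref{FS} are holomorphic. By Lemma \ref{lem:formal}, the identity \eqref{FS} holds when all its arguments lie in the lower half-plane. To remove this restriction we write it in bilinear form, in the manner of Hirota.

For $\bz=(z_1,\dots,z_n)$ and $\bw=(w_1,\dots,w_n)$, put $\mathcal M(\bz;\bw)=\E\det(G(z_j,w_k))$. Consider the Desnanot--Jacobi relation
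\begin{multline}\label{DJ}
\mathcal M(\bz,a,a';\bw,b,b')\,\mathcal M(\bz;\bw)\\
=\mathcal M(\bz,a;\bw,b)\,\mathcal M(\bz,a';\bw,b')-\mathcal M(\bz,a;\bw,b')\,\mathcal M(\bz,a';\bw,b).
\end{multline}
It holds in the lower half-plane, where $\mathcal M=\det\E G$. Let $\Psi_1,\Psi_2$ be independent copies of $\Psi$, with the corresponding $G_1,G_2$ and $L_1,L_2$. Put $\Pi=\Psi_1\Psi_2$, $\Sigma=L_1+L_2$, and
\[
H=G_1(a,b)\big(G_1(a',b')-G_2(a',b')\big)-G_1(a,b')\big(G_1(a',b)-G_2(a',b)\big).
\]
By the Cauchy determinant formula, for distinct arguments \eqref{DJ} is equivalent to
\begin{equation}\label{bilinear}
\E\left[H\prod_{j=1}^n\frac{\Pi(z_j)}{\Pi(w_j)}\right]=0 .
\end{equation}

Fix distinct $a,a',b,b'$ in the lower half-plane. Differentiating \eqref{bilinear} once in each $z_j$, at $z_j=w_j$, gives $\E[H\prod_j\Sigma(w_j)]=0$ for $w_j$ in the lower half-plane. By Lemma \ref{lem:privalov}, this holds for all non-real $w_j$. The values of $\Sigma$ have exponential moments, and $\overline{\Sigma(w)}=\Sigma(\bar w)$. Polynomials in these values are therefore dense among the square integrable functions of $\Sigma$. It follows that $\E[H\mid\Sigma]=0$.

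The function $\Sigma$ determines $\Pi$ up to sign. Hence the variable
\[
(a-b)(a-b')(a'-b)(a'-b')\,\Pi(b)\Pi(b')\,H
\]
also has zero conditional expectation given $\Sigma$. This variable is an entire function of $(a,a',b,b')$ with values in $L^2$, so its conditional expectation vanishes on all of $\C^4$. Dividing by the $\Sigma$-measurable factor, we get $\E[H\mid\Sigma]=0$ for all distinct non-real $a,a',b,b'$. Thus \eqref{bilinear} and \eqref{DJ} hold for all distinct non-real arguments.

The average $\E\prod_j\Psi(z_j)/\Psi(w_j)$ is entire in $\bz$ and equals $1$ at $\bz=\bw$. So $\mathcal M(\bz;\bw)\ne0$ on a dense set. The functions $\mathcal M$ and $\det\E G$ both satisfy \eqref{DJ}, and they agree for $n=0$ and $n=1$. By induction and continuity they agree for all $n$. Hence $\Psi$ satisfies \eqref{FS}, and $X$ is determinantal by Theorem \ref{thm2}. Theorem \ref{thm3} is proved. \qed

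\end{document}
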